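\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{{\rm d}}
\newcommand{\ph}{\varphi}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\fh}{{\mathfrak h}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Decoupling One Particle: a Short Proof of the \\ Rate of Convergence towards Hartree Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rodnianski and Schlein proved that the one-particle density of an initially
factorized mean field Bose gas stays within $Ce^{K|t|}N^{-1/2}$ of the Hartree
evolution, for a class of interactions containing the Coulomb potential. We give
an elementary proof of this theorem under the same hypotheses. We compare the
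$N$-body wave function, in norm, with the evolution in which a single particle is
decoupled from the others. Duhamel's formula produces one error term, a classical
variance, and this variance is bounded by integrating one function against two
probability densities.
\end{abstract}

\section{Introduction}

Let $N$ bosons in $\bR^3$ interact through a real, even potential $V$, with the
mean field Hamiltonian
\begin{equation}\label{eq:ham}
H_N = \sum_{j=1}^N -\Delta_{x_j} + \frac1N \sum_{1\le i<j\le N} V(x_i-x_j)\,.
\end{equation}
We start from a product state and write $\psi_{N,t} = e^{-iH_Nt}\ph^{\otimes N}$
for its evolution. This function belongs to the space $L^2_s(\bR^{3N})$ of
permutation symmetric wave functions. If the positions of the particles were
independent, with a common density $|\ph_t|^2$, the law of large numbers would
replace the potential felt by one of them with $V*|\ph_t|^2$. This leads to the
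Hartree equation
\begin{equation}\label{eq:hartree}
i\partial_t \ph_t = -\Delta\ph_t + (V*|\ph_t|^2)\,\ph_t\,, \qquad \ph_0=\ph\,.
\end{equation}
Since the interaction does create correlations, one tests this prediction on the
marginal densities
$\gamma^{(k)}_{N,t} = \tr_{k+1,\dots,N} |\psi_{N,t}\rangle\langle\psi_{N,t}|$,
which should approach $|\ph_t\rangle\langle\ph_t|^{\otimes k}$ as $N\to\infty$.

\medskip

This convergence was established through the BBGKY hierarchy by Spohn \cite{Sp}
for bounded potentials, and by Erd\H os and Yau \cite{EY} for the Coulomb
potential. Rodnianski and Schlein \cite{RS} obtained the rate $N^{-1/2}$ at all
fixed times. Their proof develops the coherent state method of Hepp \cite{He} and
Ginibre and Velo \cite{GV}, and requires moment bounds for a fluctuation dynamics
on Fock space.

A much shorter route was found by Pickl \cite{P}, who estimates the fraction of
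particles outside the state $\ph_t$. In the form given by Knowles and Pickl
\cite[Theorem 3.1 and Remark 3.8]{KP}, this counting method covers the theorem of
\cite{RS}. It is the simplest earlier proof known to us, and it remains in current
use; see \cite{BG} for a reformulation and \cite{BDFGL} for a recent application.
The relative entropy method of \cite{GLW} treats a different setting, with mixed
states and bounded Lipschitz potentials.

\medskip

Our purpose is to give a simpler proof of the main result of \cite{RS}, which we
state with explicit constants. Throughout, $\|\cdot\|$ is the $L^2$ norm and
$\|u\|_{H^1}^2=\|u\|^2+\|\nabla u\|^2$.

\begin{theorem}\label{thm:main}
Assume that, for some $D>0$,
\begin{equation}\label{eq:assump}
V^2 \le D\,(1-\Delta)\,.
\end{equation}
Let $\ph\in H^1(\bR^3)$ with $\|\ph\|=1$, let $\ph_t$ solve \eqref{eq:hartree},
and put $L=\sqrt D\,\|\ph\|_{H^1}+D/2$. Then, for all $N\ge1$ and $t\in\bR$,
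\begin{equation}\label{eq:main}
\tr\,\Big|\gamma^{(1)}_{N,t}-|\ph_t\rangle\langle\ph_t|\Big|
\le \frac{e^{5L|t|}-1}{\sqrt N}\,.
\end{equation}
\end{theorem}

\begin{remark}
By Hardy's inequality, \eqref{eq:assump} holds for $V(x)=\kappa/|x|$ with either
sign of $\kappa$. The optimal rate under \eqref{eq:assump} is $1/N$, as shown
later by Chen, Lee and Schlein \cite{CLS}. We do not reprove that refinement.
\end{remark}

\begin{remark}\label{rem:hartree}
As in \cite{RS,KP}, we use the standard $H^1$ theory of \eqref{eq:hartree}: there
is a unique solution in $C(\bR;H^1)\cap C^1(\bR;H^{-1})$, it has $\|\ph_t\|=1$, and
\begin{equation}\label{eq:L}
\sup_{y\in\bR^3}\|V(\cdot-y)\,\ph_t\| \le \sqrt D\,\|\ph_t\|_{H^1}\le L\,.
\end{equation}
We recall why. The first inequality is \eqref{eq:assump}, translated by $y$. In
the same way, $\|V*(\bar uv)\|_\infty\le\sqrt D\,\|u\|_{H^1}\|v\|$. By the Leibniz
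rule, $F(u)=(V*|u|^2)u$ is therefore Lipschitz on bounded subsets of $H^1$, and
the contraction principle gives a unique local solution. The mass is conserved
because $\langle u,F(u)\rangle$ is real. The energy
$\|\nabla\ph_t\|^2+\frac12\langle\ph_t,F(\ph_t)\rangle$ is conserved because its
two terms have derivatives $\pm2\im\langle\nabla\ph_t,\nabla F(\ph_t)\rangle$.
Since $|\langle\ph_t,F(\ph_t)\rangle|\le\sqrt D\,\|\ph_t\|_{H^1}$, we get
\[
\|\ph_t\|_{H^1}^2-\|\ph\|_{H^1}^2
\le \tfrac12\sqrt D\,\big(\|\ph_t\|_{H^1}+\|\ph\|_{H^1}\big)\,.
\]
Hence $\|\ph_t\|_{H^1}\le\|\ph\|_{H^1}+\sqrt D/2$, which gives global existence
and \eqref{eq:L}.
\end{remark}

The proof follows the heuristic argument above. In general $\psi_{N,t}$ is not
close in norm to $\ph_t^{\otimes N}$ (see \cite{LNS}). We therefore factor out
only one particle. We let it follow the Hartree equation, while the other $N-1$
particles keep their exact mutual interaction. The distance $\delta$ between this
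state and $\psi_{N,t}$ grows at a rate bounded by the fluctuation of the potential
acting on the decoupled particle. In the decoupled state that particle is
independent of the others, and in the true state it is exchangeable with them.
Together, these two facts bound the fluctuation by a multiple of
$\delta+N^{-1/2}$, and Gronwall's lemma applies.

Removing one particle is the idea of the cavity method for spin glasses
\cite{MPV}. For interacting diffusions, comparison with mean field particles
underlies the coupling method \cite{Sz}, and systems with finitely many decoupled
particles are used in \cite{JTT}. Writing a variance as a correlation with a
single coordinate is a device from Stein's method of exchangeable pairs
\cite{Ch}. The plan of closing a Gronwall inequality for the deviation of one
particle by means of permutation symmetry is due to Pickl \cite{P}, and the
singularity of $V$ is controlled by \eqref{eq:L} as in \cite{RS,KP}. We are not
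aware of an earlier derivation of the Hartree equation from the comparison used
here.

\medskip

Section \ref{sec:dec} defines the decoupled dynamics. Section \ref{sec:tag} proves
the norm approximation, and ends with a comparison with the counting method.
Theorem \ref{thm:main} is deduced in Section \ref{sec:marg}.

\section{The decoupled dynamics}\label{sec:dec}

Fix $N$ and write $\psi_t=\psi_{N,t}$. Let
\[
H_N'=\sum_{j=2}^N-\Delta_{x_j}+\frac1N\sum_{2\le i<j\le N}V(x_i-x_j)
\]
be the part of $H_N$ that does not involve the first particle. We define
\[
\chi_t=e^{-iH_N't}\ph^{\otimes(N-1)}\,,\qquad
\Phi_t(x_1,\dots,x_N)=\ph_t(x_1)\,\chi_t(x_2,\dots,x_N)\,,
\]
with $\chi_t=1$ if $N=1$. Then $\|\Phi_t\|=1$ and $\Phi_0=\psi_0$. The equations
for $\ph_t$ and $\chi_t$ give
\begin{equation}\label{eq:Phi}
i\partial_t\Phi_t=(H_N-W_t)\,\Phi_t\,,\qquad
W_t=\frac1N\sum_{j=2}^NV(x_1-x_j)-(V*|\ph_t|^2)(x_1)\,.
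\end{equation}
Thus $\partial_t(e^{iH_Nt}\Phi_t)=ie^{iH_Nt}W_t\Phi_t$. Integrating, we obtain
Duhamel's bound\footnote{No additional regularity is needed. By \eqref{eq:assump}
and the Kato--Rellich theorem, $H_N$ and $H_N'$ are self-adjoint on the full $L^2$
spaces, with form domain $H^1$. Their unitary groups therefore act strongly
continuously on $H^{\pm1}$, and $\Phi\in C(\bR;H^1)\cap C^1(\bR;H^{-1})$. The
differentiation takes place in $H^{-1}$, and its result is continuous in $L^2$ by
\eqref{eq:assump}.}
\begin{equation}\label{eq:duhamel}
\|\psi_t-\Phi_t\|\le\Big|\int_0^t\rd s\;\|W_s\Phi_s\|\,\Big|\,.
\end{equation}

\section{Time evolution of a tagged particle}\label{sec:tag}

\begin{theorem}\label{thm:norm}
Under the hypotheses of Theorem \ref{thm:main}, for all $t\in\bR$,
\begin{equation}\label{eq:norm}
\|\psi_t-\ph_t\otimes\chi_t\|\le\frac{2}{5\sqrt N}\,\big(e^{5L|t|}-1\big)\,.
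\end{equation}
\end{theorem}

\subsection{Fluctuations of the mean field}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Fix $t$. We regard the potential created by a particle at $y$ as a vector
$G(y)=V(\cdot-y)$ in the real Hilbert space
$\fh=L^2(\bR^3,|\ph_t(x)|^2\rd x)$. By \eqref{eq:L}, $|G(y)|_\fh\le L$ for all
$y$, even though $V$ may be unbounded. The mean of $G$ with respect to
$|\ph_t|^2$ is $m=V*|\ph_t|^2$. Put
\[
S=\frac1N\sum_{j=1}^NG(x_j)-m\,.
\]
Then $S-G(x_1)/N$ is the function $x\mapsto W_t(x,x_2,\dots,x_N)$. As it does not
depend on $x_1$, Fubini's theorem gives
\[
\|W_t\Phi_t\|^2=\int\rd x_2\dots\rd x_N\;\Big|S-\frac{G(x_1)}N\Big|_\fh^2\,|\chi_t|^2
=\Big\|\Big(S-\frac{G(x_1)}N\Big)\Phi_t\Big\|^2\,.
\]
Here and below, $\|A\Phi\|^2=\int|A|_\fh^2\,|\Phi|^2$ for $\fh$-valued $A$. Using
Lemma \ref{lm:lln}, proved next, we find
\[
\|W_t\Phi_t\|\le\|S\Phi_t\|+\frac LN\le5L\,\|\psi_t-\Phi_t\|+\frac{2L}{\sqrt N}\,.
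\]
Inserting this in \eqref{eq:duhamel} and applying Gronwall's lemma yields
\eqref{eq:norm}.
\end{proof}

\subsection{A law of large numbers}

\begin{lemma}\label{lm:lln}
Let $\psi\in L^2_s(\bR^{3N})$, $\ph\in L^2(\bR^3)$ and
$\chi\in L^2(\bR^{3(N-1)})$ be unit vectors, and let $\Phi=\ph\otimes\chi$. Let
$G$ be a measurable map from $\bR^3$ to a real separable Hilbert space $\fh$, with
$|G|_\fh\le L$. Put $m=\int G\,|\ph|^2$ and $S=\frac1N\sum_{j=1}^NG(x_j)-m$. Then
\[
\|S\Phi\|\le5L\,\|\psi-\Phi\|+\frac L{\sqrt N}\,.
\]
\end{lemma}

\begin{proof}
Write $\sigma=\|S\Phi\|$ and $\delta=\|\psi-\Phi\|$, and denote the scalar product
of $\fh$ by a dot. Consider the real function
\[
Z=S\cdot\Big(\frac1N\sum_{j=1}^NG(x_j)-G(x_1)\Big)
=|S|_\fh^2-S\cdot\big(G(x_1)-m\big)\,.
\]
The first expression shows that $|Z|\le2L|S|_\fh\le4L^2$. Since $S$ and
$|\psi|^2$ are symmetric, $\int S\cdot G(x_j)\,|\psi|^2$ does not depend on $j$,
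and so
\begin{equation}\label{eq:exch}
\int Z\,|\psi|^2=0\,.
\end{equation}
Under the density $|\Phi|^2$, the variable $G(x_1)-m$ is centered and independent
of $x_2,\dots,x_N$. Hence only the term $j=1$ of $S=\frac1N\sum_j(G(x_j)-m)$ is
correlated with it, and the second expression for $Z$ gives
\begin{equation}\label{eq:indep}
\int Z\,|\Phi|^2=\sigma^2-\frac1N\int|G-m|_\fh^2\,|\ph|^2\ge\sigma^2-\frac{L^2}N\,.
\end{equation}
Subtract \eqref{eq:exch} from \eqref{eq:indep}. The pointwise bound
$\big||\Phi|^2-|\psi|^2\big|\le2|\Phi||\psi-\Phi|+|\psi-\Phi|^2$ and the
Cauchy--Schwarz inequality give
\[
\sigma^2-\frac{L^2}N\le\int|Z|\,\big(2|\Phi||\psi-\Phi|+|\psi-\Phi|^2\big)
\le4L\sigma\delta+4L^2\delta^2\,.
\]
Thus $(\sigma-2L\delta)^2\le8L^2\delta^2+L^2/N$, and the claim follows since
$2+\sqrt8<5$.
\end{proof}

\subsection{Discussion}

The counting method \cite{P,KP} works with $p=|\ph_t\rangle\langle\ph_t|$,
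$q=1-p$ and the functional $\alpha=\langle\psi_t,q_1\psi_t\rangle$, where an index
indicates the particle on which an operator acts. The derivative of $\alpha$ is
the expectation of a commutator. Inserting $p_1+q_1$ and $p_2+q_2$ on both sides
of the interaction leaves three types of terms, each with its own estimate. The
first is small by cancellation with the mean field, and the second contains enough
factors $q$ to be bounded by $\alpha$. The third, $p_1p_2V(x_1-x_2)q_1q_2$, needs
a further argument, which in \cite{P} uses the powers $\pm1/2$ of the counting
operator $N^{-1}\sum_jq_j$. Finally, a separate lemma converts the bound on
$\alpha$ into a bound on the trace norm.

In the proof above there is one error term, $W_t\Phi_t$, and it is never
decomposed into blocks. Since $W_t$ is a multiplication operator, its estimate is
a statement about the two probability densities $|\psi_t|^2$ and $|\Phi_t|^2$.
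Lemma \ref{lm:lln} replaces all three operator estimates, with no commutators,
projections or counting operators. The trace norm bound then follows from the
triangle inequality, as the next section shows. The intermediate result is also
more informative: since $q_1\Phi_t=0$, we have $\alpha\le\|\psi_t-\Phi_t\|^2$, so
Theorem \ref{thm:norm} contains the bound $\alpha=O(1/N)$ and also identifies the
state of the remaining particles.

The counting method has advantages of its own, which we do not try to match. Its
freedom in the choice of weights allows stronger singularities of $V$ \cite{KP}
and other scaling limits (see the discussion in \cite{P}).

\section{Convergence of the marginal densities}\label{sec:marg}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $J$ be an operator on $L^2(\bR^3)$ of norm at most one, and let $J_1$ denote
its action on the first particle. Since $\Phi_t=\ph_t\otimes\chi_t$ and all the
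vectors are normalized,
\[
\Big|\tr J\big(\gamma^{(1)}_{N,t}-|\ph_t\rangle\langle\ph_t|\big)\Big|
=\big|\langle\psi_t,J_1\psi_t\rangle-\langle\Phi_t,J_1\Phi_t\rangle\big|
\le2\,\|\psi_t-\Phi_t\|\,.
\]
The supremum of the left side over $J$ is the trace norm in \eqref{eq:main}, and
Theorem \ref{thm:norm} concludes the proof.
\end{proof}

\begin{remark}
Higher marginals need no further dynamical input. Lemmas 2.1 and 2.3 of \cite{KP}
give $\tr\big|\gamma^{(k)}_{N,t}-|\ph_t\rangle\langle\ph_t|^{\otimes k}\big|
\le\sqrt{8k\alpha}$ for $1\le k\le N$. By Theorem \ref{thm:norm} and
$\alpha\le\|\psi_t-\Phi_t\|^2$, this is at most $\sqrt{2k/N}\,(e^{5L|t|}-1)$.
\end{remark}

\end{document}
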